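\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{center}
{\bf Cherenkov radiation without Compton scattering\\
by particles traversing hollow laser beams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that an electron on the dark axis of a hollow laser beam emits vacuum Cherenkov radiation and undergoes no Compton scattering. The threshold, the spectrum and a sharp bound on the energy loss are derived. With 1.2 eV laser quanta the threshold is 51 GeV at $4\cdot10^{22}$ W/cm$^2$, while in a plane wave it exceeds 5.7 TeV at any intensity. The required pulse energies are estimated.
\end{abstract}

A strong field gives the vacuum an index of refraction $n>1$, so that a fast charge may emit Cherenkov radiation in it \cite{erber,ritus}. Dremin \cite{dremin} proposed to observe this effect in collisions of TESLA electrons with optical laser pulses. He found a threshold of 45 GeV and argued that Compton scattering populates a different kinematical region.

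Later work has been much less favourable. At $10^{-3}$ of the critical field, synchrotron emission was found to dominate the Cherenkov band up to electron energies of about 1.3 TeV \cite{macleod}. In fact the two mechanisms form a single process \cite{ste,bulanov}. For electrons its spectrum hardly differs from the Compton one, even where perturbation theory is expected to fail \cite{artemenko}. Changes of tens of per cent were obtained for heavier particles, e.g., for protons at $5\cdot10^{26}$ W/cm$^2$ \cite{jirka}. Recent papers extend the analysis to supercritical fields and to plasmas \cite{recent}. In all these studies the particle moves through the field which refracts the light, and is therefore accelerated by it.

Here I show that this obstacle can be removed. Let a particle with Lorentz factor $\gamma$ move along the axis of a hollow beam, where all laser fields vanish. Its Coulomb field still reaches the bright ring, in which $u(r)=n^2-1$ has a maximum $u_0$. The results are as follows.
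\begin{itemize}
\item[(i)] There is no Compton scattering on the axis. Cherenkov radiation is emitted if and only if $\gamma^2u_0>1$. It consists of discrete lines, given by eqs (\ref{eig}) and (\ref{rate}).
\item[(ii)] If $u\le\gamma^{-2}$ for $r\le R$, the energy lost per unit length is at most $2\alpha/R^2$. For a beam with a dark core of radius $R$, the loss tends to this value as $\gamma\to\infty$, whatever the intensity and the shape of the ring.
\item[(iii)] In a plane wave, by contrast, the threshold has a lower limit which no increase of intensity can reduce. It is 13 times the threshold for pair production by electrons.
\end{itemize}
I also give the spectrum for a pulse of finite length, and an explicit lower bound on the intensity of the first line.

Several ingredients are known. Radiation by a charge in a channel through matter goes back to Ginzburg and Frank \cite{channel}. The value $2\alpha/R^2$ is the universal loss of a charge moving with $v=c$ in such a channel \cite{baturin}. Hollow beams with a focus moving at the speed of light were proposed for guiding electrons \cite{formanek}. Transition radiation in a polarized vacuum \cite{gt} and photon merging in the field of a proton \cite{dipiazza} are related effects. To my knowledge, neither the Cherenkov radiation in a hollow laser beam nor the limit (iii) has been derived before.

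Let me first obtain the equation for the radiated field. I use $\hbar=c=1$, $e^2=4\pi\alpha$ and $F_0=m_e^2/e$. The particle has mass $m$ and moves along $+z$, against the laser wave. Put $\tau=(t+z)/2$ and $\zeta=t-z$, so that the wave operator is $2\partial_\tau\partial_\zeta-\nabla^2$, with $\nabla$ the transverse gradient. The laser enters through
\be
{\bf F}=\tfrac12({\bf E}+\hat{\bf z}\times{\bf B})_\perp ,\qquad \tilde{\bf F}=\hat{\bf z}\times{\bf F}.
\ee
In a plane wave ${\bf F}$ is the electric field. Add a weak wave moving nearly along $+z$, with electric field ${\cal E}$ and magnetic field $\hat{\bf z}\times{\cal E}$. It changes ${\bf E}^2-{\bf B}^2$ by $4{\bf F}\cdot{\cal E}$ and ${\bf E}\cdot{\bf B}$ by $-2\tilde{\bf F}\cdot{\cal E}$. The Heisenberg--Euler Lagrangian $(2\alpha^2/45m_e^4)[({\bf E}^2-{\bf B}^2)^2+7({\bf E}\cdot{\bf B})^2]$ \cite{he} therefore contains the term $\frac12{\cal E}_iu_{ij}{\cal E}_j$, with
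\be
u_{ij}=\frac{\alpha}{45\pi F_0^2}\left(16F_iF_j+28\tilde F_i\tilde F_j\right). \label{u}
\ee
The eigenvalues of $u$ are the familiar values of $2\Delta n$ \cite{ritus}. The remaining quadratic terms are smaller by at least one power of the emission angle $\theta$.

Take the potential $a^\mu$ of the weak wave in the gauge $a^0+a^z=0$, so that ${\cal E}=-\partial_\zeta{\bf a}_\perp$. The $\tau$-component of Maxwell's equations gives $\partial_\zeta(\partial_\mu a^\mu)=-j^\tau$, and the transverse components then become
\be
(2\partial_\tau\partial_\zeta-\nabla^2){\cal E}+\partial_\zeta^2(u{\cal E})=-\partial_\zeta{\bf j}_\perp-\nabla j^\tau .
\ee
For a trajectory ${\bf x}(\tau),\zeta(\tau)$ one has $j^\tau=e\,\delta^2({\bf x}-{\bf x}(\tau))\,\delta(\zeta-\zeta(\tau))$ and ${\bf j}_\perp={\bf v}j^\tau$. Here ${\bf v}=d{\bf x}/d\tau$, $d\zeta/d\tau=(\gamma^{-2}+v^2)/2$, $\gamma=E/m$ and $E=(p^0+p^z)/2$. The radiation stays in a very thin layer near $\zeta=0$, so $u$ can be taken there. With ${\cal E}=\int{\cal E}_\omega e^{-i\omega\zeta}d\omega/2\pi$ one gets
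\be
(-2i\omega\partial_\tau-\nabla^2-\omega^2u)\,{\cal E}_\omega=e\,(i\omega{\bf v}-\nabla)\,\delta^2({\bf x}-{\bf x}(\tau))\,e^{i\omega\zeta(\tau)}. \label{main}
\ee
The free part of ${\cal E}_\omega$ after the pulse contains
\be
\frac{dN}{d\omega}=\frac1{\pi\omega}\int d^2x\,|{\cal E}_\omega^{\rm free}|^2 \label{num}
\ee
photons. These equations require small $\theta$, small recoil $\omega/E$, and photons which are soft in the sense $\omega F/m_eF_0\ll1$ and $\omega\omega_L/m_e^2\ll1$, where $\omega_L$ is the laser frequency.

The part of $u$ which oscillates with the laser period changes the phase of ${\cal E}_\omega$ by an amount of order $\omega u/\omega_L$. When this is small, $u$ can be replaced by its average $\bar u$. Its largest eigenvalue is
\be
\bar u=\eta\,\frac{\langle F^2\rangle}{F_0^2},\qquad
\eta=\frac{28\alpha}{45\pi}\ \ \text{(linear)},\qquad
\eta=\frac{22\alpha}{45\pi}\ \ \text{(circular)}. \label{eta}
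\ee
No polarization gives a larger $\eta$ than the linear one. For circular polarization the averaged tensor is isotropic.

Consider first a plane wave, with potential ${\bf A}(\tau)$ of zero mean and ${\bf F}=-\frac12\partial_\tau{\bf A}$. Then $E$ is conserved and ${\bf v}=-e{\bf A}/E$. A transverse Fourier transform of (\ref{main}) gives, for the two polarizations $j$,
\be
\frac{dN}{d\omega\,d^2\theta}=\frac{\alpha\omega}{4\pi^2}\sum_j\left|\int d\tau\,(\theta_j-v_j)\,e^{i\Phi_j}\right|^2,\qquad
\frac{d\Phi_j}{d\tau}=\frac\omega2\left[\gamma^{-2}+(\boldsymbol\theta-{\bf v})^2-u_j\right].
\ee
For linear polarization this holds without averaging. At ${\bf v}=0$ and constant isotropic $u$ it yields the Tamm--Frank rate $\alpha(u-\gamma^{-2})$ per unit length and frequency. The period of the wave in $\tau$ is $\pi/\omega_L$, so the emission grows with time only at
\be
\theta^2=\bar u-\gamma^{-2}-\langle v^2\rangle+\frac{4s\omega_L}{\omega},\qquad s=0,\pm1,\dots \label{harm}
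\ee
The harmonics $s>0$ are Compton scattering. The Cherenkov cone is $s=0$, and its amplitude is nonzero for small $\omega$ whenever the angle is real and nonzero.

The term $\langle v^2\rangle$ is the usual mass shift \cite{ritus}. It is absent from the threshold conditions of Refs \cite{dremin,macleod,bulanov}. Since $\langle F^2\rangle=\omega_L^2\langle A^2\rangle$, it is proportional to $\bar u$ itself:
\be
\langle v^2\rangle=\bar u\,\frac{E_*^2}{E^2},\qquad E_*=\frac{m_e^2}{\omega_L\sqrt\eta}\ \ge\ 26.3\,\frac{m_e^2}{\omega_L}. \label{estar}
\ee
Hence the cone exists if and only if
\be
E^2>\frac{m^2}{\bar u}+E_*^2 . \label{plane}
\ee
The first term is the square of the threshold of Ref. \cite{dremin}. The second depends neither on the intensity nor on the particle mass. For any other periodic waveform, $\omega_L$ in (\ref{estar}) is replaced by $(\langle F^2\rangle/\langle A^2\rangle)^{1/2}$. The pair production threshold for electrons is $2m_e^2/\omega_L$, so this proves (iii).

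For $\omega_L=1.2$ eV one finds $E_*=5.7$ TeV for linear and 6.5 TeV for circular polarization. Dispersion at higher photon energies would have to raise $\Delta n$ more than a hundredfold to bring $E_*$ down to TESLA energies. Moreover, at $\gamma=10^6$ and peak field $3\cdot10^{-4}F_0$, eq. (\ref{harm}) puts the Compton harmonics at $\omega\approx0.6\,s$ GeV for $\theta\le10^{-5}$. This is inside the region which Ref. \cite{dremin} expected to be free of them.

Let me now turn to hollow beams. Take
\be
A_x+iA_y=\Psi=\psi(r,\zeta)\,e^{-il\varphi-2i\omega_L\tau},\qquad A^0=A^z=-\partial_\tau^{-1}\nabla\cdot{\bf A}_\perp ,\qquad l\ge1 .
\ee
The Lorenz condition holds identically. Maxwell's equations reduce, with no approximation, to $-4i\omega_L\partial_\zeta\Psi=\nabla^2\Psi$. This is an evolution equation in $\zeta$, so the radial profile at $\zeta=0$ can be prescribed at will. The focus travels with the particle. An explicit solution of this known type \cite{formanek,focus} is
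\be
\psi=C\,r^l\,b^{-l-1}e^{-r^2/b},\qquad b=w^2+i\zeta/\omega_L . \label{beam}
\ee

For any smooth solution, $\Psi=O(r^l)$. The combination $(\partial_x-i\partial_y)\Psi=\nabla\cdot{\bf A}_\perp+iB_z$ has the angular dependence $e^{-i(l+1)\varphi}$, so it is $O(r^{l+1})$. Thus {\it all components of ${\bf E}$ and ${\bf B}$ vanish on the axis at all times}. Uniform motion along the axis is an exact trajectory, and no force acts on the spin. Without vacuum polarization nothing is radiated.

Again ${\bf F}=-\frac12\partial_\tau{\bf A}_\perp$. This field is circularly polarized, so the averaged tensor (\ref{u}) is a scalar function $u(r)\ge0$, given by (\ref{eta}). I assume that it decreases faster than any exponential. For the beam (\ref{beam}),
\be
u(r)=u_0\,(\rho\,e^{1-\rho})^l,\qquad \rho=r^2/r_0^2,\qquad r_0^2=lw^2/2 . \label{prof}
\ee
A pulse is formed by superposing different $\omega_L$ with the same profile at $\zeta=0$, which keeps the axis dark. I take its envelope to be flat for $0<\tau<L$. Its edges are long compared with $1/\omega_L$ and short compared with the formation length, so that they can be treated as sharp. No further approximation is made below.

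Put ${\bf v}=0$ and $q=\omega/\gamma$ in (\ref{main}), and separate the Coulomb field:
\be
{\cal E}_\omega=\frac e{2\pi}\,\hat{\bf r}\left[qK_1(qr)+\xi(r,\tau)\right]e^{i\omega\tau/2\gamma^2}.
\ee
Then $\xi=0$ at $\tau=0$, and inside the pulse
\be
-2i\omega\partial_\tau\xi+H\xi=\sigma,\qquad H=\Lambda+\omega^2(\gamma^{-2}-u),\qquad \sigma=\omega^2u\,qK_1(qr),
\ee
where $\Lambda=-\partial_r^2-r^{-1}\partial_r+r^{-2}$. The scalar product is $(f,g)=\int_0^\infty f^*g\,r\,dr$, and $\sigma$ has finite norm because $u=O(r^2)$ on the axis. The solution at $\tau=L$ is $H^{-1}(1-e^{-iHL/2\omega})\sigma$, and afterwards it propagates freely. By (\ref{num}), the spectrum for any length of the pulse is
\be
\frac{dN}{d\omega}=\frac{2\alpha}{\pi\omega}\left(\sigma,\ \frac{4\sin^2(HL/4\omega)}{H^2}\,\sigma\right). \label{spec}
\ee

The continuous spectrum of $H$ starts at $q^2>0$, and below it there are only simple eigenvalues. Thus (\ref{spec}) can grow with $L$ only near frequencies $\omega_n$ at which $H$ has a zero eigenvalue:
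\be
\Lambda g_n=\omega_n^2\,(u-\gamma^{-2})\,g_n,\qquad (g_n,g_n)<\infty . \label{eig}
\ee
The functions $g_n$ are modes guided by the ring, with phase velocity equal to the velocity of the particle. They are orthogonal in the scalar product
\be
D[f,g]=(f,\Lambda g)=\int_0^\infty\left(f'g'+\frac{fg}{r^2}\right)r\,dr ,
\ee
and I normalize them by $D[g_n,g_n]=1$.

Two properties of $D$ will be used. First, integration by parts gives
\be
g(R)=D[h_R,g],\qquad h_R(r)=\tfrac12\min(r/R,\,R/r),\qquad D[h_R,h_R]=\tfrac12 .
\ee
By Bessel's inequality, at every $R>0$,
\be
\sum_n g_n(R)^2\le\tfrac12 . \label{bessel}
\ee
Second, the numbers $\omega_n^{-2}$ are the positive eigenvalues of the operator
\be
T_\gamma=\Lambda^{-1}u-\gamma^{-2}\Lambda^{-1},
\ee
which is self-adjoint with respect to $D$. Its first term $T_\infty$ is nonnegative and has the finite trace $\int u\,D[h_r,h_r]\,r\,dr=\frac12\int u\,r\,dr$, so it is compact. The second term is negative. The positive spectrum is therefore discrete, and any bounded band of frequencies contains finitely many $\omega_n$.

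If $\gamma^2u_0\le1$, the form $D[g,T_\gamma g]=(g,(u-\gamma^{-2})g)$ is nowhere positive and there are no modes. If $\gamma^2u_0>1$, it is positive on all functions supported where $u>\gamma^{-2}$. The minimax principle then gives infinitely many modes $\omega_1<\omega_2<\dots$

To find their intensities, note that the Green function of $\Lambda+q^2$ is $I_1(qr_<)K_1(qr_>)$. Eq. (\ref{eig}) is thus equivalent to
\be
g_n(r)=\omega_n^2\int_0^\infty I_1(qr_<)K_1(qr_>)\,u(r')g_n(r')\,r'dr' . \label{green}
\ee
At $r\to0$ it gives $(\sigma,g_n)=2g_n'(0)$. This number is nonzero, since a regular solution of (\ref{eig}) starts as a nonzero multiple of $r$. The eigenvalue $\varepsilon(\omega)$ of $H$ which vanishes at $\omega_n$ has the slope
\be
\frac{d\varepsilon}{d\omega}=\frac{2\omega_n\,(g_n,(\gamma^{-2}-u)g_n)}{(g_n,g_n)}=-\frac{2}{\omega_n(g_n,g_n)}\ne0 . \label{slope}
\ee

Now integrate (\ref{spec}) over a closed, bounded band of positive frequencies whose ends are not lines. The part of the spectrum of $H$ which stays away from zero contributes an amount bounded in $L$. Near each $\omega_n$ use $y=\varepsilon/2\omega$ as the variable. For smooth $f$ and an interval around zero,
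\[
\int dy\,f(y)\,\frac{4\sin^2(yL/2)}{y^2}=2\pi Lf(0)+O(1).
\]
Together with (\ref{slope}) this gives
\be
N=L\sum_{\omega_n\in\,{\rm band}}\Gamma_n+O(1),\qquad \Gamma_n=\frac{4\alpha\,g_n'(0)^2}{\omega_n}. \label{rate}
\ee
The yield grows linearly with $L$ above the threshold and stays bounded below it. This proves (i). The threshold is $E=m/\sqrt{u_0}$, and the term $E_*^2$ of (\ref{plane}) has disappeared.

The lines are radially polarized. The mean square emission angle is
\be
\theta_n^2=\frac1{\omega_n^2(g_n,g_n)}=\frac{(g_n,ug_n)}{(g_n,g_n)}-\gamma^{-2},
\ee
which is the usual Cherenkov formula with $u$ averaged over the mode. By (\ref{spec}) and (\ref{slope}), the relative half-width of a line is $2\pi/\omega_n\theta_n^2L$. The frequencies obey a bound of Bargmann's type \cite{bargmann}. Indeed, $\omega_n^{-2}\le(g_n,ug_n)$, so that (\ref{bessel}) gives
\be
\sum_n\omega_n^{-2}\le\frac12\int u\,r\,dr=\frac{11\alpha}{90\pi^2}\,\frac{P}{F_0^2},\qquad P=2\pi\int F^2r\,dr . \label{power}
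\ee
Here $P$ is the laser power for a paraxial beam. At petawatt powers the lines lie in the X-ray region.

Next I consider the energy loss per unit length,
\be
W=\sum_n\omega_n\Gamma_n=4\alpha\sum_ng_n'(0)^2 .
\ee
Let $u\le\gamma^{-2}$ for $r\le R$, and choose $g_n'(0)>0$. For $p=g_n/r$, eq. (\ref{eig}) reads $(r^3p')'=\omega_n^2(\gamma^{-2}-u)r^3p$. Hence $p$ is nondecreasing on $[0,R]$, and $g_n'(0)\le g_n(R)/R$. It follows from (\ref{bessel}) that, at any energy and any intensity,
\be
W\le\frac{2\alpha}{R^2}. \label{upper}
\ee

To see that this bound is sharp, let $u=0$ for $r\le R$ and $u>0$ immediately beyond $R$. In the core $g_n=2g_n'(0)I_1(qr)/q$, so that
\be
W=\frac{4\alpha}{R^2}\sum_n\left[\frac{x_n}{2I_1(x_n)}\right]^2D[h_R,g_n]^2,\qquad x_n=\frac{\omega_nR}{\gamma}.
\ee
Take a continuous function $0\le\phi\le1$ with compact support in $(0,\infty)$. For the terms with $\omega_n^{-2}$ in this support, the bracket tends to 1 uniformly as $\gamma\to\infty$. Therefore
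\be
W\ge\frac{4\alpha}{R^2}\,(1-o(1))\,D[h_R,\phi(T_\gamma)h_R].
\ee
On the common domain of these operators $T_\gamma g\to T_\infty g$. This implies strong resolvent convergence, and hence $\phi(T_\gamma)h_R\to\phi(T_\infty)h_R$ \cite{rs}. A function in the kernel of $T_\infty$ vanishes wherever $u>0$, and by continuity it vanishes at $R$. So $h_R$ is orthogonal to the kernel. As $\phi$ increases to 1 on $(0,\infty)$, the form $D[h_R,\phi(T_\infty)h_R]$ thus tends to $D[h_R,h_R]=\frac12$. Together with (\ref{upper}), this gives
\be
\lim_{\gamma\to\infty}W=\frac{2\alpha}{R^2}
\ee
and proves (ii). The light-by-light coupling has dropped out of the limit. It determines only the threshold and the frequencies at which the energy is emitted.

For estimates one also needs a lower bound at finite $\gamma$. The first mode maximizes $(g,(u-\gamma^{-2})g)/D[g,g]$, so it can be taken positive. Since $I_1/K_1$ increases, $I_1(qr_<)K_1(qr_>)\le I_1(qr)K_1(qr')$. Eq. (\ref{green}) then gives $g_1(r)\le2g_1'(0)I_1(qr)/q$. Inserting this in $1\le\omega_1^2(g_1,ug_1)$, one obtains
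\be
\omega_1\Gamma_1\ \ge\ \frac{\alpha}{\gamma^2\int_0^\infty u(r)\,I_1^2(\omega_1r/\gamma)\,r\,dr}. \label{lower}
\ee
The right hand side decreases with $\omega_1$, so any variational upper bound on $\omega_1$ may be used in it.

For a numerical example I take the parameters of Ref. \cite{dremin}: $\omega_L=1.2$ eV, $\gamma=10^6$ and peak field $3\cdot10^{-4}F_0$, i.e., $4\cdot10^{22}$ W/cm$^2$. Let the beam be (\ref{beam}) with $l=8$ and $w=1\ \mu$m, so that $r_0=2\ \mu$m. Then $u_0=1.022\cdot10^{-10}$, and the threshold for electrons is 51 GeV. This is more than a hundred times lower than in a plane wave of the same frequency, and far below the pair production threshold of 435 GeV.

All the integrals needed are gamma functions. One has $\int u\,r\,dr=0.448\,u_0r_0^2$ and $\int u\,r^3dr=0.504\,u_0r_0^4$. The trial function $g=re^{-\rho/2}$ gives $\omega_1^{-2}\ge\frac12r_0^2(0.310\,u_0-\gamma^{-2})$. Combining this with (\ref{power}), one finds
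\be
20\ {\rm keV}<\omega_1<26\ {\rm keV}.
\ee
In (\ref{lower}) use $I_1(x)\le\frac x2e^{x^2/8}$, which gives $\omega_1\Gamma_1>1.16\,\alpha/r_0^2$. In (\ref{upper}) one can take $R^2=0.27\,r_0^2$. Thus
\be
\Gamma_1>0.016\ {\rm m}^{-1},\qquad 0.4\ {\rm keV/m}<W<2.7\ {\rm keV/m}
\ee
per electron. For the first line, all the small parameters listed after (\ref{num}), as well as $\omega u_0/\omega_L$, are below $10^{-4}$. So is the ratio of the thickness $u_0L$ of the radiation layer to the focal length $\omega_Lw^2=6\ \mu$m, for $L$ up to a few metres. Higher loops change the coefficients in (\ref{u}) by a relative amount of order $\alpha$.

Let me compare this with the Compton background of a real bunch, whose electrons are not exactly on the axis. Near the axis the field is weak, and the Klein--Nishina rate is bounded by the Thomson rate
\be
\Gamma_{\rm Th}=\frac{4\alpha}3\,\frac{m_e^2}{\omega_L}\,\frac{F^2(r)}{F_0^2}\approx10^9\,(\rho\,e^{1-\rho})^8\ {\rm m}^{-1}.
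\ee
At $r=0.2\ \mu$m it equals $3\cdot10^{-4}$ m$^{-1}$, and it decreases inwards as $r^{16}$. Only a fraction $\frac32\,\omega/4\gamma^2\omega_L$ of the Thomson spectrum lies below a small frequency $\omega$. Such an electron therefore emits about $10^{-10}$ Compton photons per metre below 1 MeV. This is eight orders of magnitude less than the Cherenkov rate on the axis.

The price is the energy of the pulse, which is about $2PL$. In the example $P\approx5$ PW, and the first line becomes distinct only when $L$ exceeds $2\pi/\omega_1\theta_1^2$, which is of the order of a metre. This means tens of megajoules or more. At fixed field the energy scales as $r_0^3$, so shorter wavelengths help, but resolved lines are beyond existing lasers.

Shorter pulses still give a signal without Compton scattering on the axis. It is the transition radiation contained in (\ref{spec}), and it has no threshold. With $\sin^2x\le x^2$ and $\int_0^\infty x^3K_1^2(x)\,dx=2/3$, one gets
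\be
N\le\frac{\alpha\gamma^2L^2}{3\pi}\int_0^\infty\frac{u^2(r)}{r^3}\,dr ,
\ee
which becomes an equality for $L\ll\min(\gamma r_0,\,r_0/\gamma u_0)$. In the example the integral equals $0.336\,u_0^2/r_0^2$. A pulse of 0.7 ps and 3 kJ ($L=0.1$ mm) then gives $7\cdot10^{-9}$ photons per electron, with energies of order $\gamma/r_0\approx100$ keV. The Compton yield below 1 MeV at $r=0.2\ \mu$m is about $10^{-14}$.

These numbers refer to an ideal beam, and the signal has been calculated only on the axis. Electrons must lie within a few microns of the moving focus to see the full ring. Stray light on the axis, at a fraction $\delta$ of the peak intensity, restores a Compton rate of up to $10^9\delta$ per metre. Whether an adequate contrast can be reached is an experimental question which I have not addressed.

Finally, the results hold for any particle of unit charge, but they matter most for electrons. For protons the first term in (\ref{plane}) dominates at these intensities. Their threshold in the same hollow beam is 93 TeV, which is still above the energy of the LHC.

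\end{document}
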